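\documentclass[11pt]{amsart}
\usepackage{mathptmx,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
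\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Symbolic powers in the linkage class of minors]{Symbolic powers in the linkage class of\\ a determinantal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandey and Varbaro proved that the generic link of the maximal minors of a generic matrix has equal symbolic and ordinary powers, and left open the case of smaller minors. We prove the equality for minors of every size over any field, and we determine exactly when it holds for a generically complete intersection ideal anywhere in the linkage class. For a direct link, it holds if and only if the link is a complete intersection in codimension one. For the $k$th generic link, it holds if and only if $k$ is odd or the minors are maximal or of size one. Whenever it holds, the Rees algebra is Cohen--Macaulay and the associated graded ring is Gorenstein. The proofs rest on a general comparison between the powers of a link and those of the canonical module. For maximal minors, we also show that the blowup algebras of all higher generic links are strongly $F$-regular in positive characteristic.
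\end{abstract}

\maketitle

\section{Introduction}

Linkage compares two subschemes that together form a complete intersection. In algebraic terms, proper ideals $I$ and $J$ of a polynomial ring are \emph{linked} when $J=\fa:I$ and $I=\fa:J$ for some complete intersection $\fa$. The \emph{linkage class} of $I$ consists of the ideals reached from $I$ in finitely many such steps. Peskine and Szpiro \cite{PS} showed that the Cohen--Macaulay property is constant on a class, and that $J/\fa$ is the canonical module $\omega_I$ of the ring defined by $I$. Huneke and Ulrich \cite{HU85,HU87} studied a class through the \emph{generic links} $L_1(I),L_2(I),\ldots$, for which the complete intersection at each step has indeterminate coefficients.

Let $X$ be a generic $m\times n$ matrix over a field $K$, with $m\le n$, and let $I_t(X)$ be its ideal of $t$-minors. We disregard the case $t=m=n$, in which every ideal of the class is principal. For $t=m$, Pandey and Varbaro \cite[Corollary 4.10]{PV} proved by Gr\"obner degeneration that the first generic link has equal symbolic and ordinary powers. They also obtained this for $m=n$, where the link is an almost complete intersection, from an observation of Ulrich \cite[Proposition 5.7, Corollary 5.8]{PV}. They left open the non-maximal minors of a rectangular matrix, and we know of no later progress on this case.

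We settle that case, and we answer the same question on the whole linkage class. By an inequality of Burch, an ideal $J$ with equal symbolic and ordinary powers satisfies
\begin{equation}\tag{$*$}\label{star}
\lambda(J_P)<\height P\quad\text{for every prime $P\supset J$ that is not minimal over $J$,}
\end{equation}
where $\lambda$ denotes analytic spread. Our main result says that the only other obstruction is the parity of the number of links.

\begin{thm*}[Theorem \ref{thm:main}]
Let $J$ be obtained from $I_t(X)$ by $k$ links in a polynomial extension of $K[X]$. Assume that $J$ is generically a complete intersection, as is the case if $J$ is radical. Then $J^{(\ell)}=J^\ell$ for all $\ell$ if and only if
\begin{enumerate}[\quad\rm(1)]
\item $k$ is odd or $t\in\{1,m\}$, and
\item $J$ satisfies \eqref{star}.
\end{enumerate}
In that case the Rees algebra $\cR(J)$ is Cohen--Macaulay and the associated graded ring $\gr(J)$ is Gorenstein. For the generic links $J=L_k(I_t(X))$, condition {\rm(1)} implies condition {\rm(2)}.
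\end{thm*}

The theorem of Pandey and Varbaro is the case $t=m$, $J=L_1(I_m(X))$. For $t=1$ the class is that of a complete intersection. There the criterion follows from Huneke's theorem that the Koszul homology of such ideals is Cohen--Macaulay \cite{HuK}, together with \cite{HSV83,Ul}. That tool is not available for general determinantal ideals. For a single link our result takes a sharper form.

\begin{thm*}[Corollary \ref{cor:direct}]
Let $J$ be any link of $I_t(X)$ that is generically a complete intersection. Then $\cR(J)$ is Cohen--Macaulay. For every $\ell\ge2$, the embedded primes of $J^\ell$ are exactly the primes of height $\height J+1$ at which $J$ is not a complete intersection.
\end{thm*}

We use neither generators nor initial ideals of links. In Section \ref{sec:direct} we filter $J^\ell/\fa^\ell$ by the ideals $\fa^jJ^{\ell-j}$ and identify the factors with sums of powers of $\omega_I$. This leads to an exact criterion which has nothing to do with minors.

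\begin{thm*}[Theorem \ref{thm:converse}]
Let $I$ be a Cohen--Macaulay ideal of height at least two that is a complete intersection in codimension one. The powers of $\omega_I$ are all reflexive if and only if, in every localized polynomial extension, every link of $I$ that is a complete intersection in codimension one has equal symbolic and ordinary powers.
\end{thm*}

In Section \ref{sec:class} we prove an implication in the opposite direction, from the powers of $I$ to the powers of the canonical module of $L_1(I)$. Alternating the two implications handles the higher generic links, and Grothendieck's connectedness theorem lets us descend from these to the rest of the class. Section \ref{sec:minors} applies this to minors. It also shows that the analogue of the theorem of Pandey and Varbaro can fail for symmetric matrices.

Section \ref{sec:sing} extends the results of \cite[Theorem 5.5, Corollary 5.6]{PV} on the singularities of blowup algebras.

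\begin{thm*}[Theorems \ref{thm:normal} and \ref{thm:Freg}]
Let $J=L_k(I_t(X))$ with $k\ge1$. If $k$ is odd or $t\in\{1,m\}$, then $\cR(J)$ is a Cohen--Macaulay normal domain and $\gr(J)$ is a Gorenstein normal domain. If $t\in\{1,m\}$, both rings are strongly $F$-regular when $K$ is $F$-finite of positive characteristic, and have rational singularities when $K$ has characteristic zero.
\end{thm*}

The last assertion cannot hold for all $t$, by \cite[Remark 5.3]{PV}. Our method also does not recover the description of initial ideals given in \cite{PV}.

\section{Powers of a link and powers of the canonical module}\label{sec:direct}

Throughout, $R$ and $S$ are regular domains essentially of finite type over a field $K$. A \emph{Cohen--Macaulay ideal of height $g$} is a proper ideal with Cohen--Macaulay quotient whose minimal primes all have height $g$. We always assume $g\ge2$. Symbolic powers are taken with respect to minimal primes. We write $\mu$ for the minimal number of generators and $\kappa(P)$ for the residue field at $P$. For an ideal $\fb$ of a ring $B$, we set
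\[
\cR(\fb)=B[\fb T],\qquad \cR'(\fb)=B[\fb T,u]\ \text{ with } u=T^{-1},\qquad \gr(\fb)=\cR'(\fb)/(u).
\]

We write $I\sim_\fa J$ if $I$ and $J$ are linked by $\fa=(a_1,\ldots,a_g)$, and call the link \emph{geometric} if $\height(I+J)>g$. The following facts from \cite{PS} will be used freely. If $I\subset S$ is Cohen--Macaulay, then so is $J$, and
\[
J/\fa\cong\omega_I:=\Ext^g_S(S/I,S).
\]
If the link is geometric, then $I\cap J=\fa$, and $I+J$ is Cohen--Macaulay of height $g+1$ unless it is the unit ideal.

\begin{defn}
Let $I=(f_1,\ldots,f_r)\subset R$ be a Cohen--Macaulay ideal of height $g$.
\begin{enumerate}[\quad\rm(1)]
\item $I$ satisfies $\CI_c$ if $\mu(I_P)=g$ for all primes $P\supset I$ of height at most $g+c$. Thus $\CI_0$ means that $I$ is generically a complete intersection.
\item Let $Y$ be a $g\times r$ matrix of indeterminates and let $a_i=\sum_jY_{ij}f_j$. The \emph{generic link} of $I$ is $L_1(I)=\fa:IR[Y]$. We put $L_0(I)=I$ and $L_k(I)=L_1(L_{k-1}(I))$, with any choice of generators at each step.
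\end{enumerate}
\end{defn}

If $I$ satisfies $\CI_0$, then the generic link is geometric and $L_1(I)$ is prime \cite[\S2]{HU85}. We need the following local description, which is essentially contained in the same source.

\begin{lem}\label{lem:generic}
Let $J=L_1(I)\subset S=R[Y]$, let $P\supset J$ be a prime, and put $\fp=P\cap R$.
\begin{enumerate}[\quad\rm(1)]
\item If $I\not\subset\fp$, then $(S/J)_P$ is regular.
\item Suppose that $I\subset\fp$ and $\mu(I_\fp)=g$, and put $s=\mu((IS/\fa)_P)\ge1$. Then $\height P\ge\height\fp+s^2$. There are generators $x_1,\ldots,x_g$ of $IS_P$ and an $s\times s$ matrix $Z$ such that
\[
\fa_P=\Big(\sum_{j=1}^sZ_{ij}x_j:1\le i\le s\Big)+(x_{s+1},\ldots,x_g),\qquad J_P=\fa_P+(\det Z).
\]
If $(R/I)_\fp$ is regular, the $x_i$ and $Z_{ij}$ are part of a regular system of parameters of $S_P$.
\item If $I$ satisfies $\CI_c$ with $c\le3$, then so does $J$.
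\end{enumerate}
\end{lem}

\begin{proof}
In (1), some $f_j$ is a unit. Hence $J_P=\fa_P$, and the equations $a_i=0$ can be solved for the $Y_{ij}$.

In (2), choose $g$ of the $f_j$ that generate $I_\fp$. After an $R_\fp$-linear change of variables, the $a_i$ are obtained from these by a generic $g\times g$ matrix $Y'$, and $J_P=\fa_P+(\det Y')$. The corank of $Y'$ over $\kappa(P)$ is $s$. Let $Z$ be the Schur complement of an invertible block of size $g-s$. Row and column operations give the displayed form. The entries of $Z$ lie in $PS_P$ and can replace $s^2$ of the variables, which gives the other assertions.

For (3), if $I\subset P$ and $\height P\le g+c$, then (2) applies with $s=1$, and $J_P=(Z_{11},x_2,\ldots,x_g)$.
\end{proof}

Let $I\subset S$ be a Cohen--Macaulay ideal of height $g$ such that $S/I$ is Gorenstein in codimension one. Let $U\subset\Spec S$ be the open set on which $\omega_I$ is cyclic or zero. The primes outside $U$ have height at least $g+2$. Taking tensor products over $S/I$, set
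\[
\omega_I^{(\ell)}=\Gamma(U,\omega_I^{\otimes\ell}),\qquad
\omega_I^{\ell}=\operatorname{im}\big(\omega_I^{\otimes\ell}\to\omega_I^{(\ell)}\big),\qquad
\cC(I)=\bigoplus_{\ell\ge0}\omega_I^{(\ell)}.
\]
The module $\omega_I^{(\ell)}$ is the double dual of $\omega_I^{\otimes\ell}$ over $S/I$. It therefore has depth at least $2$ at primes of height at least $g+2$. If $\omega_I$ is identified with an ideal of $S/I$, then $\omega_I^{(\ell)}$ and $\omega_I^\ell$ are its symbolic and ordinary powers.

\begin{defn}
Let $I\subset S$ be a Cohen--Macaulay ideal.
\begin{enumerate}[\quad\rm(1)]
\item $I$ has \emph{property $\bG$} if it satisfies $\CI_0$, we have $I^{(\ell)}=I^\ell$ for all $\ell$, and $\gr(I)$ is Cohen--Macaulay.
\item $I$ has \emph{property $\bC$} if $S/I$ is Gorenstein in codimension one, we have $\omega_I^{(\ell)}=\omega_I^\ell$ for all $\ell$, and $\cC(I)$ is Cohen--Macaulay.
\end{enumerate}
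\end{defn}

Both properties pass to localizations and polynomial extensions. The next lemma collects known facts (see \cite{HuG,HSV87}). We include a proof because we need the precise degree shift.

\begin{lem}\label{lem:blowup}
Let $B$ be a Cohen--Macaulay local ring essentially of finite type over $K$. Let $\fb\subset B$ be generically a complete intersection, with all minimal primes of height $h>0$.
\begin{enumerate}[\quad\rm(1)]
\item If $\fb^{(\ell)}=\fb^\ell$ for all $\ell$, then $\fb$ satisfies \eqref{star}.
\item If $G=\gr(\fb)$ is Cohen--Macaulay and $\fb$ satisfies \eqref{star}, then $\fb^{(\ell)}=\fb^\ell$ for all $\ell$ and $\cR(\fb)$ is Cohen--Macaulay. If moreover $B$ is Gorenstein, then so is $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Burch's inequality \cite{Bu}:
\[
\lambda(\fb_P)\le\height P-\inf_\ell\operatorname{depth}(B/\fb^\ell)_P.
\]

For (2), suppose that an associated prime of $G$ lies over $P$. Since $\gr(\fb_P)$ is Cohen--Macaulay of dimension $\height P$, we get $\lambda(\fb_P)=\height P$. So $P$ is minimal over $\fb$, which proves the equality of powers. It also shows that the graded canonical module of $G$ embeds in the sum of its localizations at the minimal primes of $\fb$. There $G$ is a polynomial ring in $h$ variables over an Artinian ring. Hence $G$ has $a$-invariant $-h<0$, and $\cR(\fb)$ is Cohen--Macaulay by the criterion of Trung and Ikeda \cite{TI}.

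Let $B$ be Gorenstein, and let $W$ be the graded canonical module of $\cR'=\cR'(\fb)$. Identify $W_u$ with $B[T,u]$ as a graded module. At a minimal prime $P$ of $\fb$, the ring $\cR'_P=B_P[u,T_1,\ldots,T_h]/(uT_i-x_i)$ is a complete intersection, and $W_P=T^{h-1}\cR'_P$. Every minimal prime of $(u)$ lies over such a $P$. Thus the maximal Cohen--Macaulay submodules $W$ and $T^{h-1}\cR'$ of $B[T,u]$ agree in codimension one, and so they are equal. Therefore $\cR'$ and $G$ are Gorenstein.
\end{proof}

\begin{setup}\label{setup:link}
Let $I\sim_\fa J$ be Cohen--Macaulay ideals of height $g$ in $S$. Assume that $S/I$ is Gorenstein in codimension one and that $J$ satisfies $\CI_0$. Write $\omega=\omega_I=J/\fa$, and let $U$ be as above. For a fixed $\ell\ge1$, consider the filtration
\[
J^\ell=M_0\supset M_1\supset\cdots\supset M_\ell=\fa^\ell,\qquad M_j=\fa^jJ^{\ell-j}.
\]
Since $S/\fa^\ell$ is Cohen--Macaulay, the module $\fa^\ell$ has depth at least $3$ at every prime outside $U$. Hence
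\begin{equation}\label{eq:a}
\Gamma(U,\fa^\ell)=\fa^\ell\qquad\text{and}\qquad H^1(U,\fa^\ell)=0.
\end{equation}
For $0\le j<\ell$, multiplication by the monomials $a^\gamma$ of degree $j$ in $a_1,\ldots,a_g$ defines a surjection
\[
\theta_j\colon\bigoplus_{|\gamma|=j}\omega^{\otimes(\ell-j)}\longrightarrow M_j/M_{j+1}.
\]
\end{setup}

\begin{lem}\label{lem:theta}
Each $\theta_j$ is an isomorphism on $U$.
\end{lem}

\begin{proof}
On $U$ the source is locally free over $S/I$. So it suffices to check injectivity after localizing at a minimal prime of $I$. Then $\fa$ is a parameter ideal, $J$ is a parameter ideal or the unit ideal, and $J/\fa\cong S/I$. Consequently
\begin{align*}
\length(J^\ell/\fa^\ell)&=\binom{\ell+g-1}{g}\big(\length(S/\fa)-\length(S/J)\big)\\
&=\sum_{j=0}^{\ell-1}\binom{j+g-1}{g-1}\length(S/I).
\end{align*}
This is the total length of the sources of the surjections $\theta_j$, so all of them are injective.
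\end{proof}

\begin{thm}\label{thm:direct}
In Setup \ref{setup:link}, assume that $\omega^{(i)}=\omega^i$ for all $i$.
\begin{enumerate}[\quad\rm(1)]
\item The map $\theta_j$ induces $M_j/M_{j+1}\cong\bigoplus_{|\gamma|=j}\omega^{(\ell-j)}$ for $0\le j<\ell$.
\item Every associated prime of $J^\ell$ has height at most $g+1$.
\item We have $J^{(\ell)}=J^\ell$ for all $\ell$ if and only if $J^{(2)}=J^2$, if and only if $J$ satisfies $\CI_1$.
\item If $I$ has $\bC$, then $\gr(J)$ and $\cR(J)$ are Cohen--Macaulay. Moreover, for $\ell\ge2$, the embedded primes of $J^\ell$ are the primes $P$ of height $g+1$ with $\mu(J_P)>g$.
\end{enumerate}
In particular, if $I$ has $\bC$, then every link of $I$ satisfying $\CI_1$ has $\bG$.
\end{thm}

\begin{proof}
(1) The modules $\Gamma(U,M_j)$ are ideals of $\Gamma(U,S)=S$. Lemma \ref{lem:theta} gives exact sequences
\begin{equation}\label{eq:sections}
0\longrightarrow\Gamma(U,M_{j+1})\longrightarrow\Gamma(U,M_j)\longrightarrow\bigoplus_{|\gamma|=j}\omega^{(\ell-j)},
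\end{equation}
in which the image of $M_j$ is $\bigoplus\omega^{\ell-j}$. By hypothesis this is the whole target, so $\Gamma(U,M_j)=M_j+\Gamma(U,M_{j+1})$. Descending induction from \eqref{eq:a} gives $\Gamma(U,M_j)=M_j$ for all $j$, and (1) follows.

(2) Let $\height P\ge g+2$. By (1), the module $J^\ell/\fa^\ell$ has depth at least $2$ at $P$. So does $S/\fa^\ell$. Hence $S/J^\ell$ has positive depth at $P$.

(3) By (2), the condition $\CI_1$ implies the equality for all $\ell$. Conversely, suppose that $J^{(2)}=J^2$ and that $\mu(J_P)>g$ for some prime $P$ of height $g+1$. Localize at $P$. Since $J/\fa$ is cyclic, $\mu(J)=g+1$. The first Koszul homology of $J$ is then $\omega_J$, and we have the standard sequence
\[
0\longrightarrow\omega_J\longrightarrow(S/J)^{g+1}\longrightarrow J/J^2\longrightarrow0.
\]
It is exact on the left because it is so at the minimal primes of $J$. The module $J/J^2=J/J^{(2)}$ is maximal Cohen--Macaulay over the one-dimensional ring $S/J$. Hence $\Ext^1_{S/J}(J/J^2,\omega_J)=0$, and the sequence splits. This contradicts $\mu(J/J^2)=g+1$.

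(4) We may assume that $(S,\fm)$ is local and that $I,J\subset\fm$, since $J=\fa$ away from $V(I)$. Put $e=\dim S-g$. In $\cR'=\cR'(J)$, consider the ideal $\mathcal A=(a_1T,\ldots,a_gT)$, and let $D=\cR'/\mathcal A$. By (1),
\[
D_i=\omega^{(i)}\ \text{ for } i\ge1,\qquad D_i=S/\fa\ \text{ for } i\le0.
\]
The degree $\ell$ part of $\mathcal A^j/\mathcal A^{j+1}$ is $M_j/M_{j+1}$ if $\ell>j$, and $\fa^j/\fa^{j+1}$ if $\ell\le j$. In both cases the natural map from $\bigoplus_{|\gamma|=j}D_{\ell-j}$ onto it is bijective. So $a_1T,\ldots,a_gT$ is a quasi-regular sequence. It is therefore regular after localizing at the maximal ideal $\fM=(\fm,JT,u)$.

We claim that $H^i_\fM(D)=0$ for $i\le e$. View $D$ as an $\cR(J)$-module, and put $\fN=(\fm,JT)$. The submodule $D_{\ge1}$ is the kernel of $\cC(I)\to S/I$. These two rings are Cohen--Macaulay of dimensions $e+1$ and $e$, so $H^i_\fN(D_{\ge1})=0$ for $i\le e$. For such $i$ we obtain an injection
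\begin{equation}\label{eq:inject}
H^i_\fN(D)\hookrightarrow H^i_\fN(D/D_{\ge1})=\bigoplus_{\nu\le0}H^i_\fm(S/\fa),
\end{equation}
where the equality holds because $D/D_{\ge1}$ is $JT$-torsion. Thus $H^i_\fN(D)=0$ for $i<e$. Multiplication by $u$ induces an isomorphism $D/D_{\ge1}\to D/D_{\ge0}$. Together with \eqref{eq:inject}, this shows that $u$ acts injectively on $H^e_\fN(D)$. The claim now follows from the exact sequences
\[
0\longrightarrow H^1_{(u)}\big(H^{i-1}_\fN(D)\big)\longrightarrow H^i_\fM(D)\longrightarrow H^0_{(u)}\big(H^i_\fN(D)\big)\longrightarrow0.
\]
Hence $\cR'_\fM$ has depth $g+e+1=\dim S+1$, and $\gr(J)$ is Cohen--Macaulay. Since $S$ is regular, Lipman's theorem \cite[Theorem 5]{Li} shows that $\cR(J)$ is Cohen--Macaulay too.

For $\ell=2$, the description of the embedded primes follows from (2), and from (3) applied at primes of height $g+1$. As $\gr(J)_+$ has positive grade, $J^{\ell+1}:J=J^\ell$. So every associated prime of $J^\ell$ is associated to $J^{\ell+1}$. Together with (2), this gives the description for all $\ell\ge2$.
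\end{proof}

For squares there is an exact comparison without any hypothesis on the powers of $\omega$. Related results on conormal modules and Koszul homology under linkage can be found in \cite{HuK,Jo}.

\begin{prop}\label{prop:square}
In Setup \ref{setup:link}, assume that $S/I$ is Gorenstein in codimension two and that $J$ satisfies $\CI_1$. Then $J^{(2)}/J^2\cong\omega^{(2)}/\omega^2$.
\end{prop}

\begin{proof}
Take $\ell=2$. Theorem \ref{thm:direct}(3) applies locally on $U$, so $\Gamma(U,J^2)=J^{(2)}$. Since $\omega^{(1)}=\omega$, \eqref{eq:a} and \eqref{eq:sections} give $\Gamma(U,M_1)=\fa J\subset J^2$. The module $\omega$ has depth at least $3$ outside $U$, so $H^1(U,\omega)=0$. By \eqref{eq:a} and Lemma \ref{lem:theta}, we get $H^1(U,M_1)=0$. Hence $J^{(2)}/\fa J\cong\omega^{(2)}$, and $J^2/\fa J$ corresponds to $\omega^2$.
\end{proof}

For higher powers there can be obstructions to lifting an element of $\omega^{(\ell)}$ to $J^{(\ell)}$. They can be removed by changing the link, so the hypothesis of Theorem \ref{thm:direct} is necessary in the following sense.

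\begin{thm}\label{thm:converse}
Let $I\subset R$ be a Cohen--Macaulay ideal satisfying $\CI_1$. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\omega_I^{(\ell)}=\omega_I^\ell$ for all $\ell$.
\item For every localization $S$ of a polynomial extension of $R$, and every link $J$ of $IS$ satisfying $\CI_1$, we have $J^{(\ell)}=J^\ell$ for all $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:direct} gives (1)$\Rightarrow$(2). Suppose that (1) fails at a prime $\fp$. Pass to the local ring $S=R[Y]_{(\fp,Y)}$, write $I$ for $IS$, and choose $w\in\omega^{(\ell)}\setminus\omega^\ell$. Call a link of $I$ \emph{admissible} if it is geometric and satisfies $\CI_1$. The generic link is admissible by Lemma \ref{lem:generic}.

We first describe a way to modify an admissible link $I\sim_\fa J$. Let $x$ be a nonunit outside the minimal primes of $\fa$ and of $I+J$. Put $\fa'=(xa_1,a_2,\ldots,a_g)$ and $J'=\fa':I$. Modulo $(a_2,\ldots,a_g)$, both $x$ and $a_1\in I$ are nonzerodivisors, so there $(xa_1):I=x\big((a_1):I\big)$. Therefore
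\[
J'=xJ+(a_2,\ldots,a_g),
\]
and multiplication by $x$ is an isomorphism $J/\fa\to J'/\fa'$. The new link is geometric, because $\fa'=\fa=I$ at the minimal primes of $I$. To check $\CI_1$, let $P\supset J'$ have height at most $g+1$. If $x\notin P$, then $J'_P=J_P$. If $x\in P$, then $I_P$ or $J_P$ is the unit ideal, so $J'_P$ equals $\fa'_P$ or $(x,a_2,\ldots,a_g)_P$. Thus $J'$ is admissible.

We claim that for each $1\le j\le\ell$ there is an admissible link, with an identification $J/\fa=\omega$, for which $w$ lifts to $\Gamma(U,M_0/M_j)$. For $j=1$ this is Lemma \ref{lem:theta}. Suppose that $j<\ell$ and that $w_j$ is such a lift. The obstruction to lifting $w_j$ one step further is a class
\[
\xi=(\xi_\gamma)\in H^1(U,M_j/M_{j+1})=\bigoplus_{|\gamma|=j}H^1(U,\omega^{\otimes(\ell-j)}).
\]
Assume $\xi\ne0$. This module is supported outside $U$, so the annihilator $\fb$ of $\xi$ has height at least $g+2$. By prime avoidance we can modify the link twice, multiplying first $a_1$ by some $x_1\in\fb$ and then $a_2$ by some $x_2\in\fb$. Denote the result by $I\sim_{\fa'}J'$, and use $x=x_1x_2$ to identify $J/\fa$ with $J'/\fa'$. Then $xa_i=c_ia_i'$ with $c_i\in\fb$ for every $i$.

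Multiplication by $x^\ell$ maps each $M_i$ into $M'_i$. Under the isomorphisms of Lemma \ref{lem:theta}, it acts as the identity on the top factor $\omega^{\otimes\ell}$. On the summand of $M_j/M_{j+1}$ indexed by $\gamma$, it acts as multiplication by $c^\gamma\in\fb$. Thus $x^\ell w_j$ is a lift of $w$ for the new link, and its obstruction is $(c^\gamma\xi_\gamma)=0$. This proves the claim.

Take $j=\ell$. By \eqref{eq:a}, the element $w$ lifts to $\Gamma(U,J^\ell)\subset J^{(\ell)}$. The lift is not in $J^\ell$, because $w\notin\omega^\ell$. So (2) fails.
\end{proof}

\section{Propagation through a linkage class}\label{sec:class}

Theorem \ref{thm:direct} turns property $\bC$ into property $\bG$. A generic link turns $\bG$ back into $\bC$.

\begin{thm}\label{thm:GtoC}
Let $I\subset R$ be a Cohen--Macaulay ideal satisfying $\CI_1$. Then $I$ has $\bG$ if and only if $L_1(I)$ has $\bC$.
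\end{thm}

\begin{proof}
Put $J=L_1(I)\subset S=R[Y]$. If $J$ has $\bC$, then its link $IS$ has $\bG$ by Theorem \ref{thm:direct}, and hence so does $I$.

Conversely, assume that $I$ has $\bG$. Put $B=S/J$ and $\fb=IB\cong IS/\fa\cong\omega_J$. By Lemma \ref{lem:generic}, $B$ is Gorenstein in codimension one. So $\fb$ is unmixed of height one and generically principal. By Lemma \ref{lem:blowup}(2), it suffices to show that $\gr(\fb)$ is Cohen--Macaulay and that $\fb$ satisfies \eqref{star}.

\smallskip
\noindent\emph{The ring $\gr(\fb)$ is Cohen--Macaulay.} The ring $G=\gr(IS)=\gr(I)[Y]$ is Gorenstein by Lemma \ref{lem:blowup}. Let $a_i^*\in G_1$ be the class of $a_i$. The ideal $(a_1^*,\ldots,a_g^*)$ has height $g$. Indeed, $G_+$ has height $g$, and away from $V(G_+)$ the equations $a_i^*=0$ can be solved for $g$ of the variables.

Localize $S$ at a prime containing $IS+J$. Then the $a_i^*$ form a regular sequence on $G$, and by \cite{VV} the Gorenstein ring $\overline G=G/(a_1^*,\ldots,a_g^*)$ equals $\gr(IS/\fa)$. The map $S/\fa\to B$ restricts to a bijection $IS/\fa\to\fb$. Hence the surjection $\overline G\to\gr(\fb)$ is bijective in positive degrees, and its kernel is $N=(IS+J)/IS\subset\overline G_0$.

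We claim that $N=0:\overline G_+$. In degree zero this says $\fb^2:\fb=\fb$, which holds because $\fb$ is unmixed and generically principal. In positive degrees we must show that $(0:\overline G_+)\cap\overline G_+=0$. An associated prime of this module would be a minimal prime of $\overline G$ containing $\overline G_+$. It would therefore lie over a minimal prime of $IS$. There $\fa=IS$, so $\overline G_+$ vanishes, and the claim follows.

Thus $\gr(\fb)$ is linked in $G$ to the Cohen--Macaulay ring $G/G_+=S/IS$. Linkage in a Gorenstein ring preserves the Cohen--Macaulay property \cite{PS}, so $\gr(\fb)$ is Cohen--Macaulay.

\smallskip
\noindent\emph{The ideal $\fb$ satisfies \eqref{star}.} Let $P\supset IS+J$ be a prime of $R[Y]$. Put $\fp=P\cap R$ and $\delta=\height P-\height\fp$, and let $F=\gr(I)\otimes\kappa(\fp)$ be the fiber ring of $I_\fp$. The equations $a_i^*=0$ define a subscheme $W\subset\Proj F\times\mathbb A^{gr}_{\kappa(\fp)}$. It is a vector bundle of rank $gr-g$ over $\Proj F$, so
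\[
\dim W=\lambda(I_\fp)-1+gr-g.
\]
The prime $P$ is a point of $\mathbb A^{gr}_{\kappa(\fp)}$ whose closure has dimension $gr-\delta$. The fiber of $W$ over this point contains $\Proj(\gr(\fb)\otimes\kappa(P))$, which is nonempty of dimension $\lambda(\fb_P)-1$. Therefore $\lambda(\fb_P)-1+gr-\delta\le\dim W$, that is,
\begin{equation}\label{eq:spread}
\dim B_P-\lambda(\fb_P)\ \ge\ \height\fp-\lambda(I_\fp).
\end{equation}
Now let $\dim B_P\ge2$. If $\fp$ is not minimal over $I$, the right side is positive by Lemma \ref{lem:blowup}(1). If $\fp$ is minimal over $I$, Lemma \ref{lem:generic}(2) gives $\lambda(\fb_P)\le s<\max\{2,s^2\}\le\dim B_P$.
\end{proof}

Generic links inherit $\CI_1$, so Theorems \ref{thm:direct} and \ref{thm:GtoC} can be applied alternately.

\begin{cor}\label{cor:iterate}
Let $I$ be a Cohen--Macaulay ideal satisfying $\CI_1$. If $I$ has $\bG$, then $L_k(I)$ has $\bG$ for even $k$ and $\bC$ for odd $k$. If $I$ has $\bC$, then $L_k(I)$ has $\bG$ for odd $k$ and $\bC$ for even $k$. \qed
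\end{cor}

To reach the rest of the class, we use the following form of \cite[Proposition 2.14]{HU87}.

\begin{lem}\label{lem:retract}
Let $J\subset R$ be obtained from a Cohen--Macaulay ideal $I\subset R$ by $k$ links, and let $R_k$ be the ambient ring of $L_k(I)$. There is an $R$-algebra map $\pi\colon R_k\to R$ with $\pi(L_k(I))=J$.
\end{lem}

\begin{proof}
Let $I'\sim_\fa J$ be the last link. By induction, some $\pi\colon R_{k-1}\to R$ maps $L=L_{k-1}(I)$ onto $I'$. Extend $\pi$ to $R_k$ so that it maps the generic complete intersection $\widetilde\fa\subset LR_k$ onto $\fa$. Localize at a prime containing $\widetilde\fa+\ker\pi$. Since $\fa$ has height $g$, the generators $Y-\pi(Y)$ of $\ker\pi$ form a regular sequence on the Gorenstein ring $R_k/\widetilde\fa$. The module
\[
L_k(I)/\widetilde\fa=\Hom(R_k/LR_k,R_k/\widetilde\fa)
\]
is the dual of a maximal Cohen--Macaulay module. Its formation therefore commutes with reduction modulo this sequence \cite[Proposition 3.3.3]{BH}. Hence $\pi(L_k(I))=\fa:I'=J$.
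\end{proof}

Eisenbud and Huneke \cite{EH} specialize Cohen--Macaulay blowup algebras using bounds on the analytic spread before specialization. In part (2) below, the bound is assumed only after specialization.

\begin{prop}\label{prop:special}
Let $\widetilde S$ be a regular local ring essentially of finite type over $K$, and let $z=z_1,\ldots,z_c$ be part of a regular system of parameters. Put $S=\widetilde S/(z)$. Let $\widetilde J\subset\widetilde S$ be a Cohen--Macaulay ideal of height $g$ such that $J=\widetilde JS$ has height $g$ and satisfies $\CI_0$.
\begin{enumerate}[\quad\rm(1)]
\item If $J^{(\ell)}=J^\ell$ for some $\ell$, then $\widetilde J^{(\ell)}=\widetilde J^\ell$.
\item If $\widetilde J$ has $\bG$ and $J$ satisfies \eqref{star}, then $J$ has $\bG$.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence $z$ is regular on $\widetilde S/\widetilde J$. So $J$ is Cohen--Macaulay, and $\widetilde J$ is a complete intersection at every minimal prime of $\widetilde J+(z)$. Each minimal prime of $\widetilde J$ lies in one of these, so $\widetilde J$ satisfies $\CI_0$. The same holds for the intermediate specializations.

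(1) We may assume $c=1$. At the minimal primes of $\widetilde J+(z)$ we have $\widetilde J^{(\ell)}=\widetilde J^\ell$. Hence $\widetilde J^{(\ell)}S\subset J^{(\ell)}=J^\ell$. Since $z$ is a nonzerodivisor modulo $\widetilde J^{(\ell)}$, it follows that $\widetilde J^{(\ell)}=\widetilde J^\ell+z\widetilde J^{(\ell)}$. Now apply Nakayama's lemma.

(2) We prove by induction on $d=\dim S$ that $z$ is a regular sequence on $\gr(\widetilde J)$. This implies that $z$ is regular on every $\widetilde S/\widetilde J^\ell$, so that
\[
\cR(\widetilde J)/(z)=\cR(J)\qquad\text{and}\qquad\gr(\widetilde J)/(z)=\gr(J).
\]
Lemma \ref{lem:blowup}(2) then shows that $J$ has $\bG$.

If $d=g$, then $\widetilde J$ is a complete intersection and the assertion is clear. Let $d>g$, let $\fm$ be the maximal ideal of $S$, and put $E=\cR(\widetilde J)/(z)$. By induction, the surjection $E\to\cR(J)$ is bijective over the punctured spectrum of $S$. Hence
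\[
\Spec E=\Spec\cR(J)\cup V(\fm E).
\]
The second set has dimension $\lambda(\widetilde J)$ and does not contain the first. Their intersection has dimension $\lambda(J)\le d-1$.

We now use Grothendieck's connectedness theorem \cite[Chapter 19]{BS} in the following form. Let $A$ be a Cohen--Macaulay local ring and let $z_1,\ldots,z_c$ be nonunits. If $\Spec A/(z)$ is a union of two closed sets, neither containing the other, then these meet in dimension at least $\dim A-c-1$.

By Lemma \ref{lem:blowup}, we may take for $A$ the localization of $\cR(\widetilde J)$ at its homogeneous maximal ideal. Then $\dim A-c-1=d$. It follows that $V(\fm E)\subset\Spec\cR(J)$, and so $\lambda(\widetilde J)=\lambda(J)<d$. Consequently
\[
\dim\gr(\widetilde J)/(z)=\dim E/JE=\max\{\dim\gr(J),\lambda(\widetilde J)\}=d.
\]
Since $\gr(\widetilde J)$ is Cohen--Macaulay of dimension $d+c$, the sequence $z$ is regular on it.
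\end{proof}

\begin{thm}\label{thm:class}
Let $I\subset R$ be a Cohen--Macaulay ideal satisfying $\CI_1$. Let $J\subset R$ be obtained from $I$ by $k$ links, and assume that $J$ satisfies $\CI_0$.
\begin{enumerate}[\quad\rm(1)]
\item Suppose that $k$ is even and $I$ has $\bG$, or that $k$ is odd and $I$ has $\bC$. Then $J^{(\ell)}=J^\ell$ for all $\ell$ if and only if $J$ satisfies \eqref{star}. In that case $\cR(J)$ is Cohen--Macaulay and $\gr(J)$ is Gorenstein.
\item Let $I$ satisfy $\CI_2$. Suppose that $k$ is even and $I^{(2)}\ne I^2$, or that $k$ is odd and $\omega_I^{(2)}\ne\omega_I^2$. Then $J^{(2)}\ne J^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $L_i=L_i(I)$, and take $\pi$ from Lemma \ref{lem:retract}. For each prime $P\supset J$, Proposition \ref{prop:special} applies to $J_P$ and the localization of $L_k$ at $\pi^{-1}(P)$.

In (1), the ideal $L_k$ has $\bG$ by Corollary \ref{cor:iterate}. The assertion follows from Proposition \ref{prop:special}(2) and Lemma \ref{lem:blowup}.

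In (2), put $N=I^{(2)}/I^2$ if $k$ is even, and $N=\omega_I^{(2)}/\omega_I^2$ if $k$ is odd. Every $L_i$ satisfies $\CI_2$. In $R_{i+1}$, both $L_{i-1}$ and $L_{i+1}$ are links of $L_i$. Repeated use of Proposition \ref{prop:square} therefore gives
\[
L_k^{(2)}/L_k^2\cong N\otimes_RR_k.
\]
Let $P$ be in the support of $N$. Since $\pi^{-1}(P)\cap R=P$, the prime $\pi^{-1}(P)$ is in the support of $L_k^{(2)}/L_k^2$. In particular it contains $L_k$, so $P\supset J$. Proposition \ref{prop:special}(1) now gives $J_P^{(2)}\ne J_P^2$.
\end{proof}

\begin{exa}
In Theorem \ref{thm:converse}, it is not enough to test the generic link. Let $I\subset R=K[x_0,\ldots,x_3]$ define the twisted cubic, and put $\fm=(x_0,\ldots,x_3)$. The class group of $R/I$ has order $3$, and $\omega_I$ needs two generators at $\fm$. So $\omega_I^{(3)}$ is free, while $\omega_I^3$ is not.

Let $J=L_1(I)$. It satisfies $\CI_1$. We have $\mu(J_P)\le3$ if $P\not\supset\fm$, and $\mu(J_P)\le4$ for all $P$. Hence \eqref{star} can fail only at $P=\fm R[Y]$. There $IR[Y]/\fa$ is cyclic, so $J_P$ is Gorenstein of height two, and thus a complete intersection. Since $I$ is linked to the ideal of a line, Theorem \ref{thm:class}(1) gives $J^{(\ell)}=J^\ell$ for all $\ell$.
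\end{exa}

\section{Symbolic and ordinary powers in the linkage class of minors}\label{sec:minors}

\begin{setup}\label{setup:minors}
Let $X$ be an $m\times n$ matrix of indeterminates over $K$, and let $1\le t\le m\le n$ with $t<n$. Put $R=K[X]$ and $I=I_t(X)$. Then $I$ has height $g=(m-t+1)(n-t+1)\ge2$, and $R/I$ is a Cohen--Macaulay normal domain. For $t\ge2$, its singular locus is defined by $I_{t-1}(X)$ and has codimension $m+n-2t+3\ge4$; see \cite[Chapters 5 and 6]{BV}. In particular, $I$ satisfies $\CI_2$.
\end{setup}

The remaining input about minors is also classical.

\begin{prop}\label{prop:minors}
The ideal $I$ has $\bC$. If $t\in\{1,m\}$, it also has $\bG$. If $1<t<m$, then $I^{(2)}\ne I^2$.
\end{prop}

\begin{proof}
The case $t=1$ is clear, so let $t\ge2$. Let $\fq\subset R/I$ be the height one prime generated by the $(t-1)$-minors of the first $t-1$ columns. Then $\omega_I\cong\fq^{n-m}$ by \cite[Theorem 8.8]{BV}. The ideal $\fq$ is an ideal of maximal minors in the sense of \cite[Chapter 9]{BV}. Hence $\fq^{(i)}=\fq^i$ for all $i$, and $\cR(\fq)$ is Cohen--Macaulay \cite[\S9.C]{BV}. So $\omega_I^{(\ell)}=\omega_I^\ell$ for all $\ell$. The ring $\cC(I)$ is a Veronese subring of $\cR(\fq)$ if $m<n$, and is $(R/I)[T]$ if $m=n$. In both cases it is Cohen--Macaulay.

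For $t=m$, the equality $I^{(\ell)}=I^\ell$ and the Cohen--Macaulayness of $\gr(I)$ are again in \cite[\S9.C]{BV}; see also \cite{EH}.

Let $1<t<m$. By Sylvester's identity, the product of a $(t+1)$-minor with one of its $(t-1)$-minors lies in $I^2$. So the $(t+1)$-minors lie in $I^{(2)}$. They do not lie in $I^2$, since $t+1<2t$.
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be a polynomial extension of $R$, or a localization of one at a prime containing the entries of $X$. Let $J\subset S$ be obtained from $IS$ by $k$ links, and assume that $J$ is generically a complete intersection.
\begin{enumerate}[\quad\rm(1)]
\item If $k$ is even and $1<t<m$, then $J^{(2)}\ne J^2$.
\item If $k$ is odd or $t\in\{1,m\}$, then $J^{(\ell)}=J^\ell$ for all $\ell$ if and only if $J$ satisfies \eqref{star}. In that case $\cR(J)$ is Cohen--Macaulay and $\gr(J)$ is Gorenstein.
\item The generic link $L_k(I)$ has equal symbolic and ordinary powers if and only if $k$ is odd or $t\in\{1,m\}$.
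\end{enumerate}
\end{thm}

\begin{proof}
The conclusions of Proposition \ref{prop:minors} and the condition $\CI_2$ pass to $IS$. Parts (1) and (2) are then cases of Theorem \ref{thm:class}. Part (3) follows from (1) and Corollary \ref{cor:iterate}.
\end{proof}

The case $k=1$ of part (3) answers the question left open in \cite{PV}. For arbitrary direct links, Proposition \ref{prop:minors} and Theorem \ref{thm:direct} give more.

\begin{cor}\label{cor:direct}
Let $S$ be as in Theorem \ref{thm:main}, and let $J$ be a link of $IS$ that is generically a complete intersection. Then $\cR(J)$ and $\gr(J)$ are Cohen--Macaulay. For $\ell\ge2$, the embedded primes of $J^\ell$ are the primes $P$ of height $g+1$ with $\mu(J_P)>g$. In particular, if $S/J$ is normal, then $J^{(\ell)}=J^\ell$ for all $\ell$. \qed
\end{cor}

Symmetric matrices behave differently.

\begin{exa}
Let $\operatorname{char}K\ne2$, and let $I'$ be the ideal of $t$-minors of a generic symmetric $n\times n$ matrix, with $1<t<n$. It defines a Cohen--Macaulay normal domain whose singular locus has codimension $n-t+2\ge3$. The class group has order two, and the ring is Gorenstein exactly when $n-t$ is even \cite{Ku,Go77,Go79}. As above, Sylvester's identity gives $I'^{(2)}\ne I'^2$.

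If $n-t$ is even, then $I'$ has $\bC$. So $L_k(I')$ has equal symbolic and ordinary powers exactly when $k$ is odd. If $n-t$ is odd, then $\omega_{I'}^{(2)}$ is free and $\omega_{I'}^2$ is not. By Theorem \ref{thm:class}(2), we then have $J^{(2)}\ne J^2$ for every generically complete intersection ideal $J$ in the linkage class of $I'$, including all its generic links.
\end{exa}

\section{Singularities of the blowup algebras of higher generic links}\label{sec:sing}

We keep $X$, $m$, $n$, $t$ and $g$ as in Setup \ref{setup:minors}. Normality of the associated graded ring follows by improving the estimates on analytic spreads by one.

\begin{thm}\label{thm:normal}
Let $J=L_k(I_t(X))$, where $k$ is odd or $t\in\{1,m\}$. Then $\cR(J)$ is a Cohen--Macaulay normal domain, and $\gr(J)$ is a Gorenstein normal domain.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the powers of the prime $J$ are its symbolic powers. So they are integrally closed, and $\gr(J)$ is a domain. It remains to show that the Gorenstein ring $\gr(J)$ is regular in codimension one.

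For an ideal $L$ with property $\bC$, put $\lambda(\omega_{L,P})=\dim\cC(L)\otimes\kappa(P)$. We strengthen the two properties as follows, with $P$ ranging over the singular points of $V(L)$:
\begin{itemize}
\item $L$ has $\bG^+$ if it has $\bG$ and $\lambda(L_P)\le\height P-2$ for all such $P$;
\item $L$ has $\bC^+$ if it has $\bC$ and $\lambda(\omega_{L,P})\le\height P-g-2$ for all such $P$.
\end{itemize}
It suffices to show that $J$ has $\bG^+$. Indeed, every prime of $\gr(J)$ of height at most one then lies over a regular point of $V(J)$, and over such a point $\gr(J)$ is regular.

We first check that $I_t(X)$ has $\bC^+$, and that it has $\bG^+$ if $t\in\{1,m\}$. Suppose that $X$ has rank $\rho<t$ at $P$. Then
\begin{equation}\label{eq:schur}
I_t(X)_P=I_{t-\rho}(Z),
\end{equation}
where $Z$ is a Schur complement of size $(m-\rho)\times(n-\rho)$. Its entries vanish at $P$ and can replace as many variables. So we may assume that $P=(X)$ and $t\ge2$, and then $n\ge3$. The fiber ring of the ideal $\fq$ in Proposition \ref{prop:minors} is a quotient of the coordinate ring of a Grassmannian. Hence
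\[
\lambda(\omega_{I_t(X),P})\le(t-1)(m-t+1)+1,\qquad \height P-g=(t-1)(m+n-t+1).
\]
The difference is at least $(t-1)n-1\ge2$. For $t=m\ge2$, we have $\lambda(I_m(X)_P)=m(n-m)+1\le mn-3$.

Now let $L=L_i(I_t(X))$ and $L'=L_1(L)$. We show that $\bC^+$ for $L$ implies $\bG^+$ for $L'$, and that $\bG^+$ for $L$ implies $\bC^+$ for $L'$. By Corollary \ref{cor:iterate}, only the inequalities need proof. Let $P$ be a singular point of $V(L')$, and let $\fp$ be its contraction. By Lemma \ref{lem:generic}(1), we have $\fp\supset L$.

If $V(L)$ is regular at $\fp$, then $s\ge2$ in Lemma \ref{lem:generic}(2). Both inequalities follow from
\[
\height P\ge g+s^2,\qquad\mu(L'_P)\le g+1,\qquad\mu(\omega_{L',P})=s.
\]
Suppose that $V(L)$ is singular at $\fp$. If $L$ has $\bG^+$, apply \eqref{eq:spread}. If $L$ has $\bC^+$, then Theorem \ref{thm:direct}(1) with $j=0$ identifies the fiber ring of $L'_P$, modulo $g$ linear forms, with $\cC(L)\otimes\kappa(P)$. Hence $\lambda(L'_P)\le g+\lambda(\omega_{L,\fp})\le\height\fp-2\le\height P-2$.
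\end{proof}

Now let $K$ be $F$-finite of characteristic $p>0$. We say that a prime $L$ of height $g$ in a polynomial ring over $K$ has \emph{property $\bF$} if
\[
L^{g(p-1)}Q\not\subset Q^{[p]}\quad\text{for every prime } Q\supsetneq L.
\]
The next lemma shows that this property propagates along generic links. Compare Pandey's property $\mathbf P$, which propagates $F$-purity \cite{Pa}, and Niu's results on Mather--Jacobian singularities in characteristic zero \cite{Ni}. We use repeatedly that an element $f$ lies in $Q^{[p]}$ if and only if $\Phi(f)\in Q$ for all $p^{-1}$-linear maps $\Phi$ on the polynomial ring.

\begin{lem}\label{lem:F}
If $t\in\{1,m\}$, then $L_k(I_t(X))$ has $\bF$ for all $k\ge0$.
\end{lem}

\begin{proof}
Consider a polynomial over $\mathbb F_p$ in part of a regular system of parameters at $Q$. If it has a term with all exponents less than $p$, then it does not lie in $Q^{[p]}$ locally at $Q$. In particular, the condition holds at every point $Q\supsetneq L$ where $V(L)$ is regular: take $y(x_1\cdots x_g)^{p-1}$, where $L_Q=(x_1,\ldots,x_g)$ and $y$ is a further parameter.

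Let $k=0$. We may assume that $t=m$ and that $Q$ is a singular point. Then $Z$ in \eqref{eq:schur} has at least two rows. As in \cite{PV}, let $f$ be the product of the $g$ maximal minors of $Z$ on adjacent columns. Its antidiagonal leading term is squarefree and does not involve $Z_{11}$. So $Z_{11}f^{p-1}$ is the required element.

Assume that $L\subset R_k$ has $\bF$, and put $L'=L_1(L)$. Suppose that $L'^{\,g(p-1)}Q\subset Q^{[p]}$ for some prime $Q\supsetneq L'$. Then $Q$ is a singular point of $V(L')$, so $\fp=Q\cap R_k$ contains $L$.

If $\fp=L$, then $s\ge2$ in Lemma \ref{lem:generic}(2). The element
\[
Z_{12}\prod_{i\le s}\Big(\sum_{j\le s}Z_{ij}x_j\Big)^{p-1}\prod_{i>s}x_i^{p-1}
\]
has the term $Z_{12}(Z_{11}\cdots Z_{ss}\,x_1\cdots x_g)^{p-1}$, which is a contradiction.

If $\fp\ne L$, take any $c\in\fp$. Then $c(a_1\cdots a_g)^{p-1}\in Q^{[p]}$, and $Q^{[p]}$ is stable under derivations. For each row $i$, apply $p-1$ of the derivations $\partial/\partial Y_{ij}$, with repetitions allowed. Up to a unit, this produces $c$ times an arbitrary product of $g(p-1)$ generators of $L$. Hence
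\[
L^{g(p-1)}\fp\subset Q^{[p]}\cap R_k=\fp^{[p]}.
\]
The equality holds because every $p^{-1}$-linear map on $R_k$ extends to $R_k[Y]$. This contradicts $\bF$ for $L$.
\end{proof}

The final step combines the $F$-split filtrations of \cite{DMN}, as used in \cite{PV}, with the splitting prime of Aberbach and Enescu \cite{AE}.

\begin{thm}\label{thm:Freg}
Let $t\in\{1,m\}$ and $J=L_k(I_t(X))$ with $k\ge1$. If $K$ is $F$-finite of positive characteristic, then $\cR(J)$ and $\gr(J)$ are strongly $F$-regular. If $K$ has characteristic zero, they have rational singularities.
\end{thm}

\begin{proof}
By generic freeness, the generic links and their blowup algebras commute with reduction to general closed fibers of positive characteristic. So the second assertion follows from the first by \cite{Sm}.

Let $S$ be the ambient ring of $J$, in characteristic $p$. For $e\ge1$, let $\cD_e$ be the set of $p^{-e}$-linear maps $\varphi\colon S\to S$ such that
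\[
\varphi(J^{\ell p^e+1})\subset J^{\ell+1}\quad\text{for all }\ell\ge0.
\]
The union $\cD$ of these sets is closed under composition and under precomposition with multiplication by elements of $S$. In $S_J$, the pigeonhole principle gives $J^{g(p-1)+\ell p+1}\subset(J^{\ell+1})^{[p]}$. Since $J^{(\ell+1)}=J^{\ell+1}$, it follows that
\begin{equation}\label{eq:D1}
\Phi(h\,\cdot)\in\cD_1\quad\text{for all $h\in J^{g(p-1)}$ and all $p^{-1}$-linear maps $\Phi$.}
\end{equation}

Fix a maximal ideal $\fn\supset J$, and note that $\fn\ne J$. Put
\[
Q=\{c\in S:\varphi(c)\in\fn\text{ for all }\varphi\in\cD\}.
\]
This ideal contains $J$ and is stable under $\cD$. It is proper, by \eqref{eq:D1} and property $\bF$ at $\fn$. It is also prime. Indeed, suppose that $v=\varphi(c)\notin\fn$ and $\psi(c')\notin\fn$, with $\varphi\in\cD_e$ and $\psi\in\cD_{e'}$. Then
\[
\psi\big(v^{p^{e'}-1}\varphi(c'^{\,p^e-1}\cdot cc')\big)=v\,\psi(c')\notin\fn,
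\]
so $cc'\notin Q$. By \eqref{eq:D1} and stability, $J^{g(p-1)}Q\subset Q^{[p]}$. Lemma \ref{lem:F} therefore forces $Q=J$.

Choose $c\notin J$ such that $(S/J)_c$ is regular. Since $c\notin Q$, there is $\varphi\in\cD_e$ with $\varphi(c)\notin\fn$. Define a map on $\cR(J)$ by sending $fT^\ell$ to $\varphi(f)T^{\ell/p^e}$ if $p^e$ divides $\ell$, and to $0$ otherwise. This map is well defined and $p^{-e}$-linear, and it preserves $J\cR(J)$. So it descends to $\gr(J)$. After tensoring with $S_\fn$, both maps send $c$ to a unit.

The rings $\gr(J)_c$ and $\cR'(J)_c$ are regular. The ring $\cR(J)_c$ is the degree zero part of $\cR'(J)_c[w]$ with $\deg w=-1$. It is thus a direct summand of a regular ring, and hence strongly $F$-regular. By \cite[Theorem 5.9(a)]{HH}, an $F$-finite domain is strongly $F$-regular if it becomes so after inverting an element that some $p^{-e}$-linear map sends to a unit. Hence $\cR(J)\otimes S_\fn$ and $\gr(J)\otimes S_\fn$ are strongly $F$-regular for every $\fn\supset J$. Away from $V(J)$ the Rees algebra is a polynomial ring, so the proof is complete.
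\end{proof}

\end{document}
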